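\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\T{{\mathbf T}}
\def\W{{\mathbf W}}
\def\G{\widetilde{G}}
\def\M{{\mathcal M}}
\def\p{{\mathfrak p}}
\def\bu{{\mathbf u}}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\newcommand{\mm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
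\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title{A short construction of the modular form of weight one-half on $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leslie and Pollack constructed a modular form of weight $\frac12$ on $G_2$ whose Fourier coefficients count square roots of the inverse different in narrow class groups of totally real cubic fields. We give a shorter proof of their theorem, with the same level and including non-maximal orders. Like them, we start from the residual representation of the double cover of $F_4$ studied by Loke--Savin and Ginzburg. Their analysis of its local components is replaced by a first-order differential identity and the uniqueness of Jacobi's theta function.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
The theorem we prove has a classical prototype. Let $\vartheta(z)=1+2q+2q^4+\cdots$ be Jacobi's theta function. By a theorem of Gauss, the coefficients of $\vartheta^3$ are given by class numbers of imaginary quadratic orders. The form $\vartheta^3$ is the restriction of a theta function on $\Sp_6$ to the centralizer of $\SO(3)$, which is $\SL_2$. Leslie and Pollack \cite{LP} replaced $\Sp_6$ by $F_4$, where the centralizer is $G_2$, and obtained the following result.

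\begin{theorem}[Leslie--Pollack]\label{thm:main}
There is a modular form $\Theta_{G_2}$ on $G_2$, of weight $\frac12$ and level $\Gamma_{G_2}(4)$, with the following property. Let $f=au^3+bu^2v+cuv^2+v^3$ have integer coefficients, and assume that $R=\Z[t]/(f(1,t))$ is the ring of integers of a totally real cubic field $E$. Then
\[
a_{\Theta_{G_2}}(f)=
\begin{cases}
\pm24\,|\Cl_E^+[2]|&\text{if $\mathfrak d_R^{-1}$ is a square in the narrow class group $\Cl_E^+$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Here $\mathfrak d_R^{-1}$ is the inverse different. The level and the Fourier coefficients $a_\varphi(f)\in\C/\{\pm1\}$ are defined in Section \ref{sec:MF}.

The main difficulty is to find a form on $F_4$ of level $4$ whose first Fourier coefficient is nonzero. We ask instead for a nonzero \emph{constant term}, which is easy to arrange. A constant term along a maximal parabolic then gives a classical modular form of weight $\frac12$ and level $4$. This must be a multiple of $\vartheta$, so its first coefficient is twice its constant term.

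\subsection{Extended introduction}
We now describe the argument and its relation to earlier work.

\subsubsection{The automorphic minimal representation}
Apart from standard structure theory, we quote two results, both of which are also quoted in \cite{LP}. One is the construction by Loke and Savin \cite{LS} of a residual representation $\Pi$ of the double cover of $F_4$, together with its lowest $K$-type \cite{ABPTV}. The other is Ginzburg's theorem \cite{Gi} that the nonconstant Fourier terms of $\Pi$ have rank one. They are stated in Section \ref{sec:review}. We follow the definitions of \cite{LP}, but assume none of its results.

\subsubsection{The differential equation in weight $\frac12$}
Quaternionic modular forms are annihilated by an operator $D$, which Pollack \cite{Po} wrote out in Iwasawa coordinates. In \cite{LP} the resulting equations are solved for all half-integral weights and all characters. We do not need or reprove that general theory. In weight $\frac12$, the part of $D$ along the split torus is given by the one-line formula \eqref{eq:key}. This formula determines the Fourier terms that we use, and gives the holomorphy of the classical form above. It also shows that $\Pi$ produces modular forms, so we need not identify $\Pi_\infty$ with the minimal representation of Gross and Wallach \cite{GW}.

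\subsubsection{The level and the first coefficient}
In \cite[\S\S4.3--4.5]{LP}, a Jacquet module of each $\Pi_p$ is proved to be irreducible and is identified with a Weil representation of a cover of $\GL_2$. Its Whittaker functionals are then studied by comparison with a second cover, treated in \cite{GPS}. Our argument with $\vartheta$ uses the same parabolic subgroup, and replaces these steps at all primes at once.

At the prime $2$ we use the compact group of \cite{LP}. The factorization we need comes from the principal congruence subgroup, where it is a case of a decomposition of Stein \cite{Stein}; see also Karasiewicz \cite{Ka}. We include the short proof. The splitting of the cover over the level group is then a consequence of the existence of the modular form.

\subsubsection{The pullback to $G_2$}
Let $R$ be an order in a totally real cubic field $E$. Following \cite{Sw,LP}, a \emph{balanced pair} $(I,\mu)$ consists of a fractional $R$-ideal $I$ and a totally positive $\mu\in E^\times$ with
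\[
\mu I^2\subseteq\mathfrak d_R^{-1},\qquad N(\mu)N(I)^2\operatorname{disc}(R)=1 .
\]
Write $Q_R$ for the set of balanced pairs modulo $(I,\mu)\sim(\beta I,\beta^{-2}\mu)$, $\beta\in E^\times$. Let $J$ denote the space of symmetric $3\times3$ matrices. We prove the theorem in the more general form that is also given in \cite{LP}.

\begin{theorem}\label{thm:general}
There is a modular form $\Theta_{G_2}$ of weight $\frac12$ and level $\Gamma_{G_2}(4)$ such that, for every integral $f=au^3+bu^2v+cuv^2+v^3$ that splits over $\R$,
\[
a_{\Theta_{G_2}}(f)=\pm|Q_f|,\qquad Q_f=\{T\in J(\Z):\det(uT+v)=f(u,v)\}.
\]
If $R=\Z[t]/(f(1,t))$ is an order in a cubic field, then $|Q_f|=24|Q_R|$.
\end{theorem}

The reduction to counting matrices, the use of $\SO(3)$ to compare signs, and the count itself are ideas of \cite{LP}, where the count is derived from work of Swaminathan \cite{Sw}. In Sections \ref{sec:pullback} and \ref{sec:AIT} we only shorten these arguments.

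\section{Group theory}
This section fixes notation and proves two lemmas, one at the real place and one at $2$.

\subsection{The double cover of $F_4$}
Let $G$ be the Chevalley group of type $F_4$, with split torus $\T$, opposite maximal unipotent subgroups $U$ and $U^-$, and Chevalley basis vectors $X_\alpha$. The simple roots $\alpha_1,\dots,\alpha_4$ are numbered along the Dynkin diagram, with $\alpha_1,\alpha_2$ long. Let $\Phi_\ell$ be the set of the twelve positive long roots.

We recall the standard facts about the double covers $\G(\Q_v)$ and $\G(\A)$; see \cite{St,Ma} and \cite[\S\S2--3]{LS}. The group $\G(\Q_v)$ is generated by elements $x_\alpha(t)$ that are additive in $t$ and obey Chevalley's commutator formula. Put
\[
w_\alpha(t)=x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t),\qquad h_\alpha(t)=w_\alpha(t)w_\alpha(-1),\qquad h_i=h_{\alpha_i}.
\]
These elements conjugate the $x_\beta(s)$ exactly as they do in $G$. In terms of the Hilbert symbol,
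\begin{equation}\label{eq:torus}
h_\alpha(s)h_\alpha(t)=(s,t)^{n_\alpha}h_\alpha(st),\qquad [h_1(s),h_2(t)]=(s,t),
\end{equation}
where $n_\alpha=1$ for long roots and $n_\alpha=2$ for short roots. If $\{i,j\}\ne\{1,2\}$, then $h_i(s)$ and $h_j(t)$ commute.

Unipotent subgroups lift canonically to the cover, and $G(\Q)$ lifts to $\G(\A)$ by $x_\alpha(t)\mapsto(x_\alpha(t))_v$. The subgroup $\SL_3$ with simple roots $\alpha_3,\alpha_4$ lifts at every place, because by \eqref{eq:torus} its generators satisfy Steinberg's relations for $\SL_3$. We identify all these groups with their lifts. For odd $p$, the group $K_p$ generated by the $x_\alpha(\Z_p)$ maps isomorphically onto $G(\Z_p)$.

\subsection{Heisenberg parabolics}\label{sec:heis}
A reference for the structures in this subsection is \cite[\S\S2--4]{Po}. Let $HN$ be the standard parabolic whose Levi subgroup $H$ has simple roots $\alpha_2,\alpha_3,\alpha_4$. Adjusting signs in the Chevalley basis, we identify the derived group of $H$ with $\Sp_6$ so that its root vectors are the usual ones. Then $g\in\SL_3$ is the matrix $\operatorname{diag}(g,{}^tg^{-1})$. For $Z\in J$ put $n(Z)=\mm1Z01$ and $\bar n(Z)=\mm10Z1$. The positive long roots of $\Sp_6$ are $\beta_1,\beta_2,\beta_3$, where $x_{\beta_j}(t)=n(te_{jj})$. We also set $\beta_0=\alpha_1$, so that $\beta_0,\dots,\beta_3$ are linearly independent.

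The group $H$ acts on the line $[N,N]$ by a character $\nu$. It acts irreducibly on $W=N/[N,N]$, with lowest weight vector $X_{\alpha_1}$. The vectors $r(Z)=n(Z)X_{\alpha_1}$ span $W$. Since $\mm*0*D\in\Sp_6$ multiplies $X_{\alpha_1}$ by $\det D$, we have
\begin{equation}\label{eq:r}
g\,r(Z)=\det(CZ+D)\,r(gZ)\qquad\text{for }g=\mm**CD\in\Sp_6 .
\end{equation}

Let $\omega_0\in W^\vee$ be the coefficient of $X_{\alpha_1}$. Thus $\omega_0(r(Z))=1$, and $\omega_0$ is fixed by $n(J)$ and $\SL_3$. A rational linear form $\omega$ on $W$ has \emph{rank one} if it lies in the $H(\Q)$-orbit of $\omega_0$. By \eqref{eq:r}, $\omega(r(Z))$ is then a multiple of some $\det(CZ+D)$. If also $\omega(r(0))=1$, then $D$ is invertible and $T=D^{-1}C$ is symmetric. So the rank one forms with $\omega(r(0))=1$ are exactly the forms
\begin{equation}\label{eq:omegaT}
\omega_T=\omega_0\circ\bar n(T),\qquad \omega_T(r(Z))=\det(TZ+1),\qquad T\in J(\Q),
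\end{equation}
and these are distinct.

The connected centralizer in $G$ of $\SO(3)\subseteq\SL_3$ is the split group $G_2$. Its Heisenberg parabolic is $H'N'$, where $H'\simeq\GL_2$ is generated by the center of $H$ and the diagonal $\SL_2\subseteq\Sp_6$. The group $N'=N\cap G_2$ has center $[N,N]$, and $W'=N'/[N,N]$ is the four-dimensional span of the vectors $r(z)=r(z1_3)$. We identify a binary cubic form $f$ with the linear form $r(z)\mapsto f(z,1)$ on $W'$. The restriction of $\omega_T$ to $W'$ is then $\det(uT+v)$.

\subsection{The maximal compact subgroup}\label{sec:K}
Let $\mathfrak k\oplus\p$ be the Cartan decomposition for the involution $X_\alpha\mapsto-X_{-\alpha}$. The elements $\kappa_\alpha=X_\alpha-X_{-\alpha}$, $\alpha>0$, form a basis of $\mathfrak k$ that is orthogonal for the Killing form. The space $\p$ is spanned by $\mathfrak a=\operatorname{Lie}\T(\R)$ and the $X_\alpha+X_{-\alpha}$. Put $A=\exp\mathfrak a\subseteq\G(\R)$.

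The corresponding maximal compact subgroup of $\G(\R)$ is $K_\infty=\SU(2)\times\Sp(3)$. The complexification of $\mathfrak{su}(2)$ is conjugate to the $\mathfrak{sl}_2$ of a long root, and $\p_\C\simeq\C^2\boxtimes\C^{14}$; see \cite{GW}. Let $\tau$ be the representation of $K_\infty$ on $\C^2$ through its first factor. Let $I_1,I_2,I_3\in\mathfrak{su}(2)$ be the quaternion units, and put $\sigma_\alpha=2i\,\tau(\kappa_\alpha)$.

\begin{lemma}\label{lem:K}
The representation $\tau$ is trivial on $\SO(3)$, and
\begin{equation}\label{eq:casimir}
\sum_{j=1}^3\tau(I_j)\otimes I_j=\sum_{\gamma\in\Phi_\ell}\tau(\kappa_\gamma)\otimes\kappa_\gamma .
\end{equation}
For $\gamma\in\Phi_\ell$, the eigenvalues of $\sigma_\gamma$ are $1$ and $-1$. For $j=1,2,3$, the commutator $[\sigma_{\beta_0},\sigma_{\beta_j}]$ is invertible.
\end{lemma}
\begin{proof}
The group $\SO(3)$ has no nontrivial representation of dimension two, so $\tau(\kappa_{\alpha_3})=0$. The elements $w_\beta(1)\in K_\infty$ permute the $\kappa_\alpha$ up to sign, and the group they generate is transitive on the roots of each length. Hence $\tau(\kappa_\alpha)=0$ for all short $\alpha$, and the scalar $\tau(\kappa_\gamma)^2$ is the same for all long $\gamma$.

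The $I_j$ and the long $\kappa_\gamma$ have equal length, since over $\C$ each is conjugate to $i$ times a long coroot. Write the Casimir tensor of $\mathfrak k$ in the basis $\kappa_\alpha$, and also in an orthogonal basis containing the $I_j$. Applying $\tau\otimes1$ gives \eqref{eq:casimir}. Applying $\tau$ to the second factor and multiplying then gives $-3=12\,\tau(\kappa_\gamma)^2$. So the traceless matrix $\sigma_\gamma$ has square $1$. Finally, $[\kappa_{\beta_0},\kappa_{\beta_j}]=\pm\kappa_{\beta_0+\beta_j}$, and $\beta_0+\beta_j$ is a long root.
\end{proof}

The inverse image $\G_2$ of $G_2(\R)$ contains the nontrivial cover of the $\SL_2(\R)$ attached to $\alpha_1$. It is therefore the connected double cover of $G_2(\R)$, and being connected it commutes with $\SO(3)$. By the lemma $\SO(3)\subseteq\Sp(3)$, so the factor $\SU(2)$ lies in $\G_2$. Thus the quaternionic structures of $G_2$ and $F_4$ are given by the same $\SU(2)$, acting on $\p^{\SO(3)}$ and on $\p$.

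\subsection{A $2$-adic subgroup}
Here we work in $\G(\Q_2)$. Let $U(4)$ and $U^-(4)$ be generated by the $x_\alpha(4\Z_2)$ with $\alpha>0$ and $\alpha<0$ respectively. The Hilbert symbol is trivial on $(1+4\Z_2)\times\Z_2^\times$, so $T_1=\prod_ih_i(1+4\Z_2)$ is an abelian group. These three groups are compact.

\begin{lemma}\label{lem:K4}
The set $K(4)=U(4)\,T_1\,U^-(4)$ is a group, and every $x_\alpha(\Z_2)$ normalizes it.
\end{lemma}
\begin{proof}
Let $\alpha$ be simple. Take $s,t\in\Z_2$, at least one of them in $4\Z_2$, and put $e=1+st$. We claim that
\begin{equation}\label{eq:swap}
x_{-\alpha}(s)x_\alpha(t)=x_\alpha(t/e)\,h_\alpha(e)^{-1}x_{-\alpha}(s/e).
\end{equation}
We may assume $s\ne0$. Use the formula $x_{-\alpha}(s)=x_\alpha(1/s)w_\alpha(-1/s)x_\alpha(1/s)$ for both $s$ and $s/e$. With \eqref{eq:torus} it gives
\begin{align*}
x_{-\alpha}(s)x_\alpha(t)x_{-\alpha}(s/e)^{-1}
&=x_\alpha(1/s)\,h_\alpha(-1/s)h_\alpha(-e/s)^{-1}x_\alpha(-e/s)\\
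&=(e,-s)^{n_\alpha}x_\alpha(t/e)h_\alpha(e)^{-1}.
\end{align*}
If $8\mid st$, then $e$ is a square. Otherwise $s$ has even valuation and $\Q_2(\sqrt e)$ is unramified. In both cases $(e,-s)=1$, which proves \eqref{eq:swap}.

Now write $K(4)=U'\cdot x_\alpha(4\Z_2)T_1x_{-\alpha}(4\Z_2)\cdot U''$, where $U'$ and $U''$ are generated by the $x_\beta(4\Z_2)$ for the positive and negative roots $\beta\ne\pm\alpha$. By the commutator formula, $x_{\pm\alpha}(\Z_2)$ normalizes $U'$ and $U''$. Let $g=x_\alpha(b)hx_{-\alpha}(c)$ lie in the middle factor, and let $t\in\Z_2$. By \eqref{eq:swap},
\begin{align*}
x_\alpha(-t)\,g\,x_\alpha(t)&=x_\alpha(b-t+h^\alpha t/e)\,hh_\alpha(e)^{-1}\,x_{-\alpha}(c/e),&e&=1+ct,\\
x_{-\alpha}(t)\,g\,x_{-\alpha}(-t)&=x_\alpha(b/e)\,h_\alpha(e)^{-1}h\,x_{-\alpha}(c-t+h^\alpha t/e),&e&=1+bt.
\end{align*}
Both lie in the middle factor, since $h^\alpha\equiv e\equiv1\pmod4$.

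So the set $K(4)$ is normalized by $x_{\pm\alpha}(\Z_2)$ for all simple $\alpha$. It is then normalized by representatives of the Weyl group, and hence by every $x_\beta(\Z_2)$. It is stable under left multiplication by $U(4)$ and $T_1$. Conjugating by the longest Weyl element shows that it is also stable under left multiplication by $U^-(4)$. Hence it is a group.
\end{proof}

Let $K_2$ be generated by $K(4)$, $N(\Z_2)$, $\SL_3(\Z_2)$ and $\bar n(J(\Z_2))$. This is the group called $K_R'(4)$ in \cite[\S2.5]{LP}. The product $N(\Z_2)\SL_3(\Z_2)\bar n(J(\Z_2))$ is a group, by the commutator formula, and each of its factors normalizes $K(4)$. Therefore
\begin{equation}\label{eq:K2}
K_2=N(\Z_2)\,\SL_3(\Z_2)\,U(4)\,T_1\cdot K^-,\qquad K^-=U^-(4)\,\bar n(J(\Z_2))\subseteq U^-(\Q_2).
\end{equation}
In particular $K^-$ and $K_2$ are compact. Let $K_f$ be the image of $\prod_{p<\infty}K_p$ in $\G(\A)$.

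\section{Modular forms}\label{sec:MF}
In this section we study the operator $D$ and state the existence of a form $\Theta$ on $F_4$. We then deduce Theorems \ref{thm:main} and \ref{thm:general}. The construction of $\Theta$ is left to Section \ref{sec:min}.

\subsection{Modular forms of weight $\frac12$}
A smooth $\C^2$-valued function $\varphi$ on $\G(\R)$ or $\G(\A)$ has \emph{type $\tau$} if $\varphi(gk)=\tau(k)^{-1}\varphi(g)$ for $k\in K_\infty$. Its right derivative $X\mapsto X\varphi(g)$ lies in $\operatorname{Hom}(\p,\C^2)$. Under $\SU(2)$ this space is a sum of irreducible representations of dimensions one and three, and $D\varphi(g)$ is defined as the invariant component of the derivative. We write $D_X\varphi$ for its value on $X\in\p$.

The invariant component is the average over the quaternion group $\{\pm1,\pm I_j\}\subseteq\SU(2)$, since this group fixes no nonzero vector in the three-dimensional representation. Each $I_j$ acts on $\p$ in the same way as a group element and as a Lie algebra element. Hence
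\begin{equation}\label{eq:D}
4D_X\varphi=X\varphi-\sum_j\tau(I_j)\,[I_j,X]\varphi .
\end{equation}
The same definitions and formula apply to $\G_2$, with $K_\infty\cap\G_2$ and $\p^{\SO(3)}$ in place of $K_\infty$ and $\p$. A \emph{modular form of weight $\frac12$} is a function of type $\tau$ and moderate growth that is annihilated by $D$ and is left invariant under a lift of a congruence subgroup, its \emph{level}.

Put $\lambda=\frac14\sum_{\gamma\in\Phi_\ell}\gamma$. The reflection in $\alpha_i$ permutes $\Phi_\ell\smallsetminus\{\alpha_i\}$, so $\lambda$ takes the values $\frac12,\frac12,0,0$ on the simple coroots. Equivalently, $a^{2\lambda}=\nu(a)^3a^{-\alpha_1}$ for $a\in A$.

\begin{lemma}
If $\varphi$ has type $\tau$ and $Y\in\mathfrak a$, then
\begin{equation}\label{eq:key}
4D_Y\varphi=Y\varphi-\lambda(Y)\varphi-i\sum_{\gamma\in\Phi_\ell}\gamma(Y)\,\sigma_\gamma X_\gamma\varphi .
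\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:casimir}, the sum in \eqref{eq:D} equals $\sum_\gamma\tau(\kappa_\gamma)[\kappa_\gamma,Y]\varphi$. Now substitute $[\kappa_\gamma,Y]=-\gamma(Y)(2X_\gamma-\kappa_\gamma)$, $\kappa_\gamma\varphi=-\tau(\kappa_\gamma)\varphi$ and $\tau(\kappa_\gamma)^2=-\frac14$.
\end{proof}

\subsection{Whittaker functions}
Let $\psi$ be the character of $\A/\Q$ with real component $e^{2\pi it}$. Compact groups and compact quotients are given volume one. For an automorphic form $\varphi$ on $\G(\A)$ and $\omega\in W^\vee(\Q)$, put
\[
\varphi_\omega(g)=\int_{N(\Q)\backslash N(\A)}\varphi(ng)\,\psi(-\omega(n))\,dn .
\]
The constant term of $\varphi$ along $[N,N]$ is the absolutely convergent sum of the $\varphi_\omega$. Likewise, the constant term along $[N,N]$ of a modular form $\varphi$ on $\G_2$ is a Fourier series $\sum_f\varphi_f$, where $\varphi_f(ng)=e^{2\pi if(n)}\varphi_f(g)$ for $n\in N'(\R)$.

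Let $\widetilde H$ and $\widetilde H'$ be the inverse images of the identity components of $H(\R)$ and $H'(\R)$. Both are connected. By the Iwasawa decomposition, $\varphi_f$ is determined by its restriction to $\widetilde H'$. Fix $\bu\ne0$ with $\sigma_{\alpha_1}\bu=\bu$, and write $\bu=\bx+\by$ with $\sigma_{\beta_1}\bx=\bx$ and $\sigma_{\beta_1}\by=-\by$.

Suppose that $\omega(r(Z))$ has no zero on the Siegel upper half-space. By \eqref{eq:r}, the function $h\mapsto\omega(h\,r(i))$ then has two continuous square roots $\pm\eta_\omega$ on the metaplectic group $\widetilde H$. Define
\begin{equation}\label{eq:W}
\W_\omega(h)=\nu(h)^{3/2}\,e^{-2\pi|\eta_\omega(h)|^2}\left(\frac{\bx}{\eta_\omega(h)}+\frac{\by}{\overline{\eta_\omega(h)}}\right).
\end{equation}
This is well defined up to sign. For $\omega_0$ we fix the sign by $\eta_{\omega_0}(1)=1$. If $f\ne0$ splits over $\R$, the same formula with $\eta_f(h)^2=f(h\,r(i))$ defines $\W_f$ on $\widetilde H'$. These are the weight $\frac12$ functions of \cite[\S3.2]{LP}, with fixed constants absorbed into $\bx$ and $\by$.

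The \emph{Fourier coefficient} $a_\varphi(f)$ is defined, up to sign, by the identity $\varphi_f=a_\varphi(f)\W_f$ on $\widetilde H'$. Leslie and Pollack show that such an identity always holds. We will obtain it directly for the forms and the cubics that concern us.

Let $V=N\cdot n(J)$, the unipotent radical of the standard parabolic with Levi subgroup $\T\cdot\SL_3$. For $m\in\Q$ and $S\in J(\Q)$, define a character of $V(\A)$ by
\[
\psi_{m,S}(n'\,n(Z))=\psi\big(m\,\omega_0(n')+\tr(SZ)\big),\qquad n'\in N(\A).
\]

\begin{proposition}\label{prop:whit}
Let $F$ be a function of type $\tau$ on $\G(\R)$ with $DF=0$ and $F(vg)=\psi_{m,S}(v)F(g)$ for $v\in V(\R)$.
\begin{enumerate}
\item If $m\ne0$ and $S\ne0$, then $F=0$.
\item If $S=0$, then $F$ is left invariant under $\SL_3(\R)$, and there is $c\in\C^2$ such that
\[F(a)=a^\lambda\exp(-2\pi m\,a^{\alpha_1}\sigma_{\alpha_1})\,c\qquad(a\in A).\]
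\item If moreover $m=1$ and $F$ has moderate growth, then $c=c'\bu$ for a scalar $c'$, and $F=c'\W_{\omega_0}$ on $\widetilde H$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\G(\R)=V(\R)\SL_3(\R)AK_\infty$. For $g\in\SL_3(\R)$ put $F_g(a)=a^{-\lambda}F(ga)$, and use the coordinates $y_j=a^{\beta_j}$, $0\le j\le3$, on $A$. Set $s_0=m$ and $s_j=({}^tgSg)_{jj}$ for $j\geq1$. The equivariance of $F$ gives $X_{\beta_j}F(ga)=2\pi i\,s_jy_jF(ga)$, and $X_\gamma F(ga)=0$ for the other $\gamma\in\Phi_\ell$. So \eqref{eq:key} becomes
\begin{equation}\label{eq:ode}
\frac{\partial F_g}{\partial y_j}=-2\pi s_j\,\sigma_{\beta_j}F_g\qquad(0\le j\le3).
\end{equation}

(1) Equality of mixed partial derivatives gives $s_0s_1[\sigma_{\beta_0},\sigma_{\beta_1}]F_g=0$. The commutator is invertible by Lemma \ref{lem:K}, and $s_0s_1\ne0$ for a dense set of $g$. Hence $F=0$.

(2) By \eqref{eq:ode}, $F(ga)=a^\lambda\exp(-2\pi m\,a^{\alpha_1}\sigma_{\alpha_1})c(g)$ for some $c(g)\in\C^2$. The characters $\lambda$ and $\alpha_1$ are trivial on $A\cap\SL_3(\R)$, so $F|_{\SL_3(\R)}$ is right invariant under this group. It is also right invariant under $\SO(3)$. The two groups generate $\SL_3(\R)$, so $c(g)$ is constant. Since $\SL_3$ fixes $\psi_{m,0}$, the left invariance follows.

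(3) Moderate growth forces the component of $c$ in the $(-1)$-eigenline of $\sigma_{\alpha_1}$ to vanish. Write $\eta=\eta_{\omega_0}$. Since $\eta(a)^2=a^{\alpha_1}$, we get $F=c'\W_{\omega_0}$ on $A$. Both sides are left invariant under $n(J(\R))\SL_3(\R)$.

It remains to compare them under right translation by $k\in K_\infty\cap\widetilde H$, the double cover of $\mathrm U(3)$. By \eqref{eq:r}, $\eta(hk)=\eta(h)\eta(k)$. Moreover $\tau(k)\bx=\eta(k)\bx$ and $\tau(k)\by=\overline{\eta(k)}\,\by$. Indeed, $\tau$ and $\eta$ are trivial on $\SU(3)$, and the two identities hold for $k=\exp(\theta\kappa_{\beta_1})$, where $\eta(k)=e^{-i\theta/2}$. Thus $\W_{\omega_0}(hk)=\tau(k)^{-1}\W_{\omega_0}(h)$, as required.
\end{proof}

\subsection{The modular form on $F_4$}
The following theorem is proved in Section \ref{sec:min}.

\begin{theorem}\label{thm:F4}
There is a genuine automorphic form $\Theta:G(\Q)\backslash\G(\A)\to\C^2$ of type $\tau$, with $D\Theta=0$, such that:
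\begin{enumerate}
\item $\Theta$ is right invariant under $K_f$;
\item $\Theta_\omega=0$ unless $\omega$ is zero or has rank one;
\item $\Theta_{\omega_0}$ is left invariant under $\SL_3(\R)$, and equals $\W_{\omega_0}$ on $\widetilde H$.
\end{enumerate}
\end{theorem}

Let $\Gamma_{F_4}(4)$ consist of the $\gamma\in G(\Q)$ that lie in the image of $K_f$ in $G(\A_f)$, and put $\Gamma_{G_2}(4)=\Gamma_{F_4}(4)\cap G_2(\Q)$. Since $K_f$ fixes a nonzero genuine function, it does not contain the central element $-1$. Each $\gamma\in\Gamma_{F_4}(4)$ is therefore uniquely a product $s(\gamma)k$ in $\G(\A)$, with $s(\gamma)\in\G(\R)$ and $k\in K_f$. The map $s$ is a splitting, and $\Theta(s(\gamma)g)=\Theta(g)$ for $g\in\G(\R)$.

\subsection{Pullback to $G_2$}\label{sec:pullback}
Let $\Theta_{G_2}$ be the restriction of $\Theta$ to $\G_2$. Formula \eqref{eq:D} is the same for both groups, so $\Theta_{G_2}$ is a modular form of weight $\frac12$ and level $\Gamma_{G_2}(4)$. Note that the set $Q_f$ of Theorem \ref{thm:general} is finite, because $f$ determines $\tr(T^2)$.

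\begin{proposition}\label{prop:pull}
For $f$ as in Theorem \ref{thm:general}, one has $(\Theta_{G_2})_f=\pm|Q_f|\,\W_f$ on $\widetilde H'$.
\end{proposition}
\begin{proof}
The function $(\Theta_{G_2})_f$ is the sum of the $\Theta_\omega$ with $\omega|_{W'}=f$. Such an $\omega$ has $\omega(r(0))=f(0,1)=1$. By Theorem \ref{thm:F4}(2) and \eqref{eq:omegaT}, only the forms $\omega_T$ with $T\in J(\Q)$ and $\det(uT+v)=f$ contribute.

Suppose that $\Theta_{\omega_T}$ is not zero on $\G(\R)$. Since $\Theta$ is right invariant under $N(\widehat\Z)$, the form $\omega_T$ takes integer values on $W(\Z)$. So $\det(TZ+1)\in\Z$ for all $Z\in J(\Z)$. Taking $Z=e_{jj}$ gives $T_{jj}\in\Z$, and then taking $Z=e_{jj}+e_{kk}$ gives $T_{jk}^2\in\Z$. Hence $T\in Q_f$.

For $T\in Q_f$, the finite part of the rational element $\bar n(T)$ lies in $K_f$. A change of variables therefore gives
\[
\Theta_{\omega_T}(g)=\Theta_{\omega_0}(\bar n(T)g)\qquad(g\in\G_2),
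\]
with $\bar n(T)$ now taken in $\G(\R)$. Any two elements of $Q_f$ are conjugate under the real group $\SO(3)$, by the spectral theorem. For $k\in\SO(3)$ we have
\[
\Theta_{\omega_0}\big(\bar n(kTk^{-1})g\big)=\Theta_{\omega_0}\big(k\,\bar n(T)\,g\,k^{-1}\big)=\Theta_{\omega_0}(\bar n(T)g),
\]
by Theorem \ref{thm:F4}(3) and Lemma \ref{lem:K}. So all $|Q_f|$ terms are the same function on $\G_2$. At $h\in\widetilde H'$ its value is $\W_{\omega_0}(\bar n(T)h)$. This function of $h$ is $\pm\W_f$, because $\eta_{\omega_0}(\bar n(T)h)$ is a continuous square root of $\omega_T(h\,r(i))=f(h\,r(i))$.
\end{proof}

\subsection{Arithmetic invariant theory}\label{sec:AIT}
It remains to count $Q_f$.

\begin{proposition}\label{prop:AIT}
Suppose that $R=\Z[t]/(f(1,t))$ is an order in a totally real cubic field $E$. Then $|Q_f|=24|Q_R|$. If $R$ is maximal, then $|Q_R|$ is the number of square roots of $\mathfrak d_R^{-1}$ in $\Cl_E^+$.
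\end{proposition}
\begin{proof}
Consider positive definite unimodular lattices $L$ of rank three, with an action of $R$ by self-adjoint operators. Since $L\otimes\Q$ is a line over $E$, each $L$ is isomorphic to a fractional ideal $I$ with a form $\tr(\mu xy)$. Such a form is positive definite exactly when $\mu$ is totally positive, and integral exactly when $\mu I^2\subseteq\mathfrak d_R^{-1}$. Its determinant is $N(\mu)N(I)^2\operatorname{disc}(R)$. Isomorphisms are multiplications by elements of $E^\times$. Thus $Q_R$ is the set of isomorphism classes of these $L$, and each has automorphism group $\{\pm1\}$.

A positive definite unimodular lattice of rank three is isometric to $\Z^3$, so it has $48$ ordered orthonormal bases. Taking the matrix of $-t$ identifies the isomorphism classes of pairs ($L$, ordered orthonormal basis) with $Q_f$. Hence $|Q_f|=\frac{48}{2}|Q_R|$.

If $R$ is maximal, the conditions on a balanced pair say that $\mu I^2=\mathfrak d_R^{-1}$ with $\mu$ totally positive. Let $Q_R^+$ be the set of balanced pairs modulo totally positive $\beta$. The group $E^\times/{\pm E^\times_{>0}}$, of order $4$, acts freely on $Q_R^+$ with quotient $Q_R$. On the other hand, $(I,\mu)\mapsto[I]$ maps $Q_R^+$ onto the set of square roots of $\mathfrak d_R^{-1}$ in $\Cl_E^+$. Its fibers are torsors under $R^\times_{>0}/(R^\times_{>0})^2$, which also has order $4$ because $R^\times_{>0}\simeq\Z^2$. The last assertion follows.
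\end{proof}

A class in $\Cl_E^+$ has either no square roots or $|\Cl_E^+[2]|$ of them. So Propositions \ref{prop:pull} and \ref{prop:AIT} give Theorems \ref{thm:main} and \ref{thm:general}.

\section{The automorphic minimal representation}\label{sec:min}
In this section we prove Theorem \ref{thm:F4}. We write $\varphi_U$ for the constant term of $\varphi$ along $U$, and $\varphi_{m,S}$ for its Fourier coefficient along $V$ with respect to $\psi_{m,S}$.

\subsection{Review of the construction}\label{sec:review}
Loke and Savin form the Borel Eisenstein series on $\G(\A)$ and take its residue at the exceptional character $\chi$. On the center of the covering torus, $\chi$ sends $h_1(t_1^2)h_2(t_2^2)h_3(t_3)h_4(t_4)$ to $|t_1t_2t_3t_4|$. Let $\Pi$ be the space of these residues.

\begin{theorem}[Loke--Savin]\label{thm:LS}
The space $\Pi=\otimes'_v\Pi_v$ is an irreducible genuine automorphic representation, with the following properties.
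\begin{enumerate}
\item For odd $p$, $\Pi_p$ has a nonzero $K_p$-fixed vector. The representation $\Pi_\infty$ contains $\tau$.
\item The map $\varphi\mapsto\varphi_U$ is injective on $\Pi$. For every place $v$ and all $t_i\in\Q_v^\times$,
\[
\varphi_U\big(h_1(t_1^2)h_2(t_2^2)h_3(t_3)h_4(t_4)\,g\big)=|t_1t_2|_v\,\varphi_U(g).
\]
\end{enumerate}
\end{theorem}

See \cite[\S\S6--7]{LS}, in particular Proposition 6.3 and Theorem 7.1. The character in (2) is $\delta_B^{1/2}\chi^{-1}$, where $\delta_B$ is the modulus character of the Borel subgroup; only the longest Weyl element contributes to the constant term of the residue. At the real place, Loke and Savin identify $\Pi_\infty$ with the Langlands quotient of a pseudospherical principal series. By \cite[\S5]{ABPTV}, this quotient contains the pseudospherical $K_\infty$-type, which is $\tau$.

\begin{theorem}[{Ginzburg \cite[Proposition 3]{Gi}}]\label{thm:Gi}
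If $\varphi\in\Pi$ and $\varphi_\omega\ne0$, then $\omega$ is zero or has rank one.
\end{theorem}

Let $\M$ be the space of functions $\G(\A)\to\C^2$ of type $\tau$ that have coordinates in $\Pi$ and are right $K_p$-invariant for all odd $p$. By Theorem \ref{thm:LS}(1), $\M$ is a nonzero smooth representation of $\G(\Q_2)$ under right translation.

\subsection{Archimedean aspects}
Define $\Lambda:\G(\R)\to\GL_2(\C)$ by $\Lambda(uak)=a^\lambda\tau(k)^{-1}$, for $u\in U(\R)$, $a\in A$ and $k\in K_\infty$. The character of Theorem \ref{thm:LS}(2) restricts to $\lambda$ on $A$. So for $\varphi\in\M$,
\begin{equation}\label{eq:const}
\varphi_U(g_\infty g_f)=\Lambda(g_\infty)\,\varphi_U(g_f).
\end{equation}

\begin{proposition}\label{prop:D}
Every $\varphi\in\M$ satisfies $D\varphi=0$.
\end{proposition}
\begin{proof}
The coordinates of $D\varphi$ lie in $\Pi$, and $(D\varphi)_U=D(\varphi_U)$. By injectivity of the constant term and \eqref{eq:const}, it suffices to show that $D$ annihilates the columns of $\Lambda$. By equivariance we need only check this at the identity. So put $\delta(X)=D_X\Lambda(1)\in\End(\C^2)$ for $X\in\p$.

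By \eqref{eq:key}, $\delta$ vanishes on $\mathfrak a$. For $\epsilon=h_\beta(-1)\in K_\infty$ we have $\Lambda(\epsilon g\epsilon^{-1})=\tau(\epsilon)\Lambda(g)\tau(\epsilon)^{-1}$, so the linear form $\tr\delta$ is invariant under $\Ad(\epsilon)$. Each root $\alpha$ of $F_4$ has odd pairing with some coroot $\beta^\vee$, and then $\Ad(\epsilon)$ negates $X_\alpha+X_{-\alpha}$. Hence $\tr\delta=0$ on all of $\p$.

By the definition of $D$, we have $\delta(\Ad(k)X)=\tau(k)\delta(X)$ for $k\in\SU(2)$. Thus $\tr(\tau(k)\delta(X))=0$ for all such $k$. The matrices $\tau(k)$ span $\End(\C^2)$, so $\delta=0$.
\end{proof}

\begin{corollary}\label{cor:V}
For $\varphi\in\M$, one has $\varphi_{\omega_0}=\varphi_{1,0}$ and $\varphi_U=\varphi_{0,0}$. The function $\varphi_U$ is left invariant under $\SL_3(\Q_2)$.
\end{corollary}
\begin{proof}
Proposition \ref{prop:whit} applies to each function $g_\infty\mapsto\varphi_{m,S}(g_\infty g_f)$. Expanding along $n(J)$ gives $\varphi_{\omega_0}=\sum_S\varphi_{1,S}$, and only $S=0$ survives, by part (1). By part (2), $\varphi_{0,0}$ is left invariant under $\SL_3(\R)$, and it is also left invariant under $\SL_3(\Q)$. Since $\Q+\R$ is dense in $\A$, it is left invariant under $x_\alpha(\A)$ for every root $\alpha$ of $\SL_3$. This gives the other two assertions.
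\end{proof}

\subsection{A vector of level $4$}
For $c\in\C^2$, define the scalar $c^+$ by $\frac12(1+\sigma_{\alpha_1})c=c^+\bu$.

\begin{proposition}\label{prop:level}
There is a $K_2$-invariant $\varphi\in\M$ with $\varphi_U(1)^+\ne0$.
\end{proposition}
\begin{proof}
Define $\ell:\M\to\C^2$ by $\ell(\varphi)=\int_{T_1}\varphi_U(t)\,dt$. We first find $\varphi$ with $\ell(\varphi)^+\ne0$.

Let $b\in\T(\Z[\frac12])$, and write it in $\G(\A)$ as $b_\infty b_2$ times an element of $\prod_{p>2}K_p$. By \eqref{eq:const}, $\varphi_U(t)=\varphi_U(bt)=\Lambda(b_\infty)\varphi_U(b_2t)$ for $t\in T_1$. As $\varphi$ is genuine, it follows that
\begin{equation}\label{eq:twist}
\Lambda(b_\infty)\,\ell(b_2\varphi)=\int_{T_1}[t,b_2]\,\varphi_U(t)\,dt ,
\end{equation}
where $[t,b_2]=\pm1$ is the commutator.

The Iwasawa decomposition gives $\G(\A)=U(\A)\T(\Q)\G(\R)\G(\Q_2)\prod_{p>2}K_p$. So if $\varphi\ne0$, then $\varphi_U$ is not identically zero on $\G(\Q_2)$. After a translation we may assume $\varphi_U(1)\ne0$. The elements of $1+8\Z_2$ are squares, so by Theorem \ref{thm:LS}(2) the function $\varphi_U|_{T_1}$ factors through
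\[
T_1\to\{\pm1\}^2,\qquad\textstyle\prod_ih_i(t_i)\mapsto\big((t_1,2),(t_2,2)\big).
\]
By \eqref{eq:torus}, the four characters of this quotient are the maps $t\mapsto[t,b_2]$ for $b=1$, $h_1(2)$, $h_2(2)$ and $h_1(2)h_2(2)$. One of the four integrals \eqref{eq:twist} is therefore nonzero, and $\ell\ne0$.

Next take $b=h_2(-1)$. Then $[t,b_2]=1$ on $T_1$, so by \eqref{eq:twist} the image of $\ell$ is stable under $\tau(b_\infty)$. Since $\Ad(b_\infty)\kappa_{\alpha_1}=-\kappa_{\alpha_1}$, this operator exchanges the two eigenlines of $\sigma_{\alpha_1}$. Hence $\ell(\varphi)^+\ne0$ for some $\varphi\in\M$.

We finish by averaging, as in the proof of Jacquet's lemma \cite[\S3.3]{Ca}. An element $z=\prod_ih_i(t_i^2)$ with $t_i\in\Q_2^\times$ commutes with $T_1$, so $\ell(z\varphi)=|t_1t_2|_2\,\ell(\varphi)$. If all the $|z^{\alpha_i}|_2$ are small enough, then $z^{-1}K^-z$ fixes $\varphi$. Replacing $\varphi$ by $z\varphi$, we may assume that $K^-$ fixes $\varphi$.

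The map $\ell$ is invariant under $U(\Q_2)$ and $T_1$, and by Corollary \ref{cor:V} under $\SL_3(\Q_2)$. So \eqref{eq:K2} gives $\ell(k\varphi)=\ell(\varphi)$ for all $k\in K_2$. The average $\varphi'=\int_{K_2}k\varphi\,dk$ is $K_2$-invariant, and $\varphi'_U(1)=\ell(\varphi')=\ell(\varphi)$.
\end{proof}

\subsection{The minimal modular form}
We now bring in $\vartheta$. Recall that the space $M_1(\Gamma_1(4))$ of holomorphic modular forms of weight one is spanned by $\vartheta^2$. Indeed, by the valence formula a nonzero element has total order of vanishing $\frac12$, so it cannot vanish at $\infty$.

\begin{proof}[Proof of Theorem \ref{thm:F4}]
Take $\varphi$ as in Proposition \ref{prop:level}. It is right $K_f$-invariant, so $\varphi_{m,0}$ vanishes on $\G(\R)$ unless $m\in\Z$. Let $c_m\in\C^2$ be the vector attached to $\varphi_{m,0}|_{\G(\R)}$ by Proposition \ref{prop:whit}(2). By Corollary \ref{cor:V}, $c_0^+=\varphi_U(1)^+\ne0$.

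Let $\phi$ be the constant term of $\varphi$ along the unipotent radical of the maximal parabolic whose Levi subgroup has simple roots $\alpha_1,\alpha_3,\alpha_4$. This radical and the root group of $\alpha_1$ generate $V$, so $\phi=\sum_m\varphi_{m,0}$. For $z=x+iy$ in the upper half-plane, Proposition \ref{prop:whit}(2) gives
\[
\phi\big(x_{\alpha_1}(x)h_1(\sqrt y)\big)^+=y^{1/4}F(z),\qquad F(z)=\sum_{m\in\Z}c_m^+e^{2\pi imz}.
\]
This is the Fourier series of a smooth function, so it converges locally uniformly and $F$ is holomorphic.

Now restrict $\phi$ to the cover of the $\SL_2(\R)$ attached to $\alpha_1$. The rational elements $x_{\alpha_1}(1)$ and $x_{-\alpha_1}(4)$ lie in the Levi subgroup, have finite parts in $K_f$, and generate $\Gamma_1(4)$. Hence $(\phi^+)^2$ descends to a function of moderate growth on $\Gamma_1(4)\backslash\SL_2(\R)$. Right translation by $\exp(\theta\kappa_{\alpha_1})$ multiplies it by $e^{i\theta}$. It follows that $F^2\in M_1(\Gamma_1(4))$. Therefore $F=c_0^+\vartheta$, and
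\[
c_1^+=2c_0^+\ne0 .
\]

Put $\Theta=\varphi/c_1^+$. It is annihilated by $D$ by Proposition \ref{prop:D}. Property (1) holds by construction, and (2) is Theorem \ref{thm:Gi}. Finally $\Theta_{\omega_0}=\Theta_{1,0}$ by Corollary \ref{cor:V}, so (3) follows from parts (2) and (3) of Proposition \ref{prop:whit}.
\end{proof}

\begin{thebibliography}{ABPTV}

\bibitem[ABPTV]{ABPTV} J.~Adams, D.~Barbasch, A.~Paul, P.~Trapa and D.~A.~Vogan, Jr., \emph{Unitary Shimura correspondences for split real groups}, J. Amer. Math. Soc. \textbf{20} (2007), 701--751.

\bibitem[Ca]{Ca} W.~Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, unpublished notes.

\bibitem[GPS]{GPS} S.~Gelbart and I.~Piatetski-Shapiro, \emph{Distinguished representations and modular forms of half-integral weight}, Invent. Math. \textbf{59} (1980), 145--188.

\bibitem[Gi]{Gi} D.~Ginzburg, \emph{On certain global constructions of automorphic forms related to a small representation of $F_4$}, J. Number Theory \textbf{200} (2019), 1--95; arXiv:1503.06409.

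\bibitem[GW]{GW} B.~H.~Gross and N.~R.~Wallach, \emph{On quaternionic discrete series representations, and their continuations}, J. Reine Angew. Math. \textbf{481} (1996), 73--123.

\bibitem[Ka]{Ka} E.~Karasiewicz, \emph{A Hecke algebra on the double cover of a Chevalley group over $\Q_2$}, arXiv:2003.13248.

\bibitem[LP]{LP} S.~Leslie and A.~Pollack, \emph{Modular forms of half-integral weight on exceptional groups}, Compos. Math. \textbf{160} (2024), 657--707. Section numbers refer to the 2022 preprint, arXiv:2205.15391.

\bibitem[LS]{LS} H.~Y.~Loke and G.~Savin, \emph{Modular forms on non-linear double covers of algebraic groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4901--4920.

\bibitem[Ma]{Ma} H.~Matsumoto, \emph{Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 1--62.

\bibitem[Po]{Po} A.~Pollack, \emph{The Fourier expansion of modular forms on quaternionic exceptional groups}, Duke Math. J. \textbf{169} (2020), 1209--1280.

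\bibitem[Ste]{Stein} M.~R.~Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. \textbf{178} (1973), 165--191.

\bibitem[St]{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem[Sw]{Sw} A.~Swaminathan, \emph{Average $2$-torsion in class groups of rings associated to binary $n$-ic forms}, preprint, 2021.

\end{thebibliography}
\end{document}
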